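# Binding Majorana modes to self-consistent vortices in a lattice p-wave superfluid

Claude

*Autonomous unpublished manuscript*

*We prove that the self-consistent Bogoliubov-de Gennes equations for spinless fermions with nearest-neighbor attraction have, on a large periodic square lattice at zero temperature, vortex solutions whose Majorana modes have energies exponentially small in the lattice size. This holds at weak attraction for every chemical potential inside the band except its center. At $|\mu|=2t$ it holds for all $0<U\le 2t$, up to the coupling beyond which the exact model separates into full and empty regions. In the same range, the uniform chiral states are the only mean-field ground states, even when arbitrary inhomogeneous pairing is allowed.*

Superfluids whose pairs carry angular momentum are studied in liquid helium, in layered superconductors and in ultracold gases. In two dimensions, a vortex of a chiral p-wave superfluid is expected to bind a Majorana mode [1], which could store quantum information in a form immune to local noise [2]. Massignan, Sanpera and Lewenstein [3] proposed to obtain this superfluid from composite fermions in a deep optical lattice. They solved the self-consistent Bogoliubov-de Gennes (BdG) equations numerically, mainly on $25\times25$ sites, and found a quasi-Majorana mode for attractions $t\lesssim U\lesssim10t$.

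Analytical treatments of this mode take the gap function as given [1,4], and so does the lattice index theorem of De Nittis and Schulz-Baldes [5]. Rigorous results on self-consistency concern other questions. Cheng *et al.* showed that chiral pairing is favored among uniform states [6]. Deuchert *et al.* excluded the breaking of translation symmetry in the continuum, in an interval below the critical temperature [7]. Magnetic vortex lattices [8] and critical points near $T_c$ [9] have been studied for singlet pairing. We know of no proof that a vortex solving the p-wave gap equation carries a Majorana mode.

In this paper, we give such a proof for the model of Ref. [3]. No vortex profile is assumed and the attraction may be arbitrarily weak, so the lower limit $U\sim t$ found there disappears on large lattices. The main step is to bound the BdG energy from both sides by a local Ginzburg-Landau energy, at $T=0$.

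The composite fermions live on a periodic $L\times L$ lattice, with $L$ even, and obey

$$H=-\mu\sum_i n_i-\sum_{b=\langle ij\rangle}\big[t(c_i^\dagger c_j+c_j^\dagger c_i)+Un_in_j\big].\tag{1}$$

Weak and moderate couplings are the relevant ones. Up to a multiple of the particle number, $H$ is a sum of bond terms

$$\tfrac U2(n_i-n_j)^2-t(c_i^\dagger c_j+c_j^\dagger c_i)\ \ge\ (\tfrac U2-t)(n_i-n_j)^2 .$$

A compact filled droplet gives this sum a value $O(L)$. For $U>2t$, the exact ground state at any filling therefore has on average only $O(L)$ bonds with unequal occupations, and is fully phase separated. This is the familiar argument for the easy-axis ferromagnet; see Ref. [10] for a numerical phase diagram.

As in Ref. [3], we keep only the pairing channel. Let $h$ be the one-body part of Eq. (1), and let $\Delta$ be an antisymmetric matrix supported on bonds. Write

$$\mathcal H=\begin{pmatrix}h&\Delta\\ \Delta^\dagger&-h\end{pmatrix},\qquad \Gamma=\begin{pmatrix}\gamma&\alpha\\ \alpha^\dagger&1-\gamma^*\end{pmatrix}.$$

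A state is a matrix $\Gamma$ of this form with $0\le\Gamma\le1$ and $\alpha^T=-\alpha$ [11]. Its energy $\mathcal F(\Gamma)=\mathrm{Tr}\,h\gamma-U\sum_b|\alpha_b|^2$ satisfies

$$\mathcal F(\Gamma)+\frac1U\sum_b|\Delta_b+U\alpha_b|^2=\frac12\mathrm{Tr}\,\mathcal H\Gamma+\frac12\mathrm{Tr}\,h+\frac1U\sum_b|\Delta_b|^2.\tag{2}$$

The state is self-consistent if $\Delta_b=-U\alpha_b$ and $\Gamma$ minimizes $\mathrm{Tr}\,\mathcal H\Gamma$. These are the BdG and gap equations at $T=0$. We collect the gap function into the two-component field $a(i)=(\Delta_{i,i+\hat x},\Delta_{i,i+\hat y})$.

The uniform chiral solutions have $a$ constant and lying on one of the two circles $\mathcal M=\{\tfrac D2e^{i\theta}(1,\pm i)\}$. Their dispersion and gap equation are

$$E(k)=\sqrt{\xi^2+D^2s},\qquad \frac1U=\Big\langle\frac{\sin^2k_x}{E}\Big\rangle.\tag{3}$$

Here $\xi=-\mu-2t(\cos k_x+\cos k_y)$, $s=\sin^2k_x+\sin^2k_y$, and brackets denote Brillouin-zone averages. We assume $0<|\mu|<4t$ throughout. Then Eq. (3) has one solution $D>0$, and $E\ge g>0$. The Chern number is $\pm1$, since $\xi$ is negative at an odd number of the four zeros of $s$. A subscript $0$ labels one such solution, and $K$ is the operator with symbol $E(k)$.

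Everything will follow from a condition on the $2\times2$ matrix

$$M_{ee'}(Q)=\Big\langle\frac{2\sin p_e\sin p_{e'}}{E(k)+E(k-Q)}\Big\rangle,\qquad p=k-Q/2,$$

which obeys $UM(0)=1$. The condition is that, for some $c>0$,

$$UM(Q)\le1-c|Q|^2\quad\text{for all }Q\in[-\pi,\pi]^2.\tag{4}$$

On the finite lattice, the averages become sums and $D$ solves the summed gap equation. The resulting $M(Q)$ is even, equals $1/U$ at $Q=0$, and converges with two derivatives as $L\to\infty$. Hence Eq. (4) carries over to large $L$.

We measure the local departure from uniform chiral order by

$$G_i=\sum_{e=\hat x,\hat y}|a(i+e)-a(i)|^2+\mathrm{dist}(a(i),\mathcal M)^2,$$

evaluated for a state with $\Delta_b=-U\alpha_b$. For a small fixed $\delta$, the sites with $G_i>\delta^2$ form the *core set* $B$. Lattice distances use the maximum norm, and $c,C$ are positive constants independent of $L$. Our results are the following.

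**(i)** If Eq. (4) holds and $L$ is large, every state satisfies

$$\mathcal F(\Gamma)-\mathcal F_0\ge c\sum_iG_i.\tag{5}$$

In particular, the uniform chiral states are the only ground states.

**(ii)** Under the same assumptions, let $\Gamma$ minimize $\mathcal F$ among the states with $\Gamma_{-i,-j}=\Gamma_{ij}$. Then:

- $\Gamma$ is self-consistent.
- $B$ has at most $C\ln L$ sites and is covered by at most $C$ squares of radius $\sqrt L$.
- Each of the four inversion centers $z$ is surrounded by a core-free annulus on which the phase of $a$ has odd winding.
- Each annulus encloses a normalized Majorana wavefunction $\psi_z=(u,u^*)$, the four having disjoint supports, with

$$\|\mathcal H\psi_z\|\le e^{-cL},\qquad|\psi_z(i)|\le Ce^{-c\,\mathrm{dist}(i,B)}.\tag{6}$$

In particular, the two lowest quasiparticle energies are at most $e^{-cL}$.

**(iii)** Eq. (4) holds for every $0<|\mu|<4t$ when $U$ is below some $U_0(\mu)>0$. It also holds for $|\mu|=2t$ and all $0<U\le2t$.

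We begin with (i), comparing $\Gamma$ with $\Gamma_0$ in the manner of Refs. [7,12]. Matrix norms are Hilbert-Schmidt norms. Since $\mathcal H_0=K(1-2\Gamma_0)$,

$$\mathrm{Tr}\,\mathcal H_0(\Gamma-\Gamma_0)=\mathrm{Tr}\,K\big[(\Gamma-\Gamma_0)^2+\Gamma(1-\Gamma)\big].$$

Let $\Pi$ keep only the nearest-neighbor entries of a matrix, and put $W\alpha=K\alpha+\alpha K-U\Pi\alpha$. The gap equation says that $W\alpha_0=0$. Eq. (2) with $\Delta=\Delta_0$ then gives

$$\Omega\equiv\mathcal F-\mathcal F_0=\mathrm{Tr}\,K(\gamma-\gamma_0)^2+\tfrac12\mathrm{Tr}\,\alpha^\dagger W\alpha+\tfrac12\mathrm{Tr}\,K\Gamma(1-\Gamma).\tag{7}$$

Consider antisymmetric matrices of total momentum $Q$. On these, $K\alpha+\alpha K$ is multiplication by $E(k)+E(k-Q)$, and $\Pi$ projects on the two orthonormal functions $\sqrt2\sin p_e$. Eq. (4) is thus equivalent to

$$U\Pi\le(1-c|Q|^2)\,[E(k)+E(k-Q)],$$

so that $W\ge2gc|Q|^2$.

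All terms in Eq. (7) are therefore nonnegative. Because $W$ is bounded and $|E(k)-E(k-Q)|\le C|Q|$, each of the quantities

$$\|\gamma-\gamma_0\|^2,\quad\|\Gamma(1-\Gamma)\|^2,\quad\|W\alpha\|^2,\quad\|[K,\alpha]\|^2,\quad\sum_{i,e}|a(i+e)-a(i)|^2$$

is at most $C\Omega$.

The upper left block of $\Gamma(1-\Gamma)$ is $\gamma-\gamma^2-\alpha\alpha^\dagger$, and it vanishes for $\Gamma_0$. Hence $\|\alpha\alpha^\dagger-\alpha_0\alpha_0^\dagger\|^2\le C\Omega$. Moreover, $2K\alpha=-\Delta+W\alpha+[K,\alpha]$ and $2K\alpha_0=-\Delta_0$. Multiplying by $2K$ on both sides, we obtain

$$\|\Delta\Delta^\dagger-\Delta_0\Delta_0^\dagger\|^2\le C\Omega.$$

Up to gradients of $a$, the entries of this difference at $(i,i+2e)$ and $(i,i+\hat x+\hat y)$ are $D^2/4-|a_e|^2$ and $-2\,\mathrm{Re}\,a_xa_y^*$. These three functions vanish together exactly on $\mathcal M$, where their differentials are independent. Since $|a_e|\le U/2$, their squares control $\mathrm{dist}(a,\mathcal M)^2$. This proves Eq. (5). If $\Omega=0$, then $a$ is a constant in $\mathcal M$, and Eq. (2) identifies $\Gamma$ with the corresponding chiral state.

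A converse bound supplies trial states. For any bounded field $a$, set

$$X=|\mathcal H|-K,\qquad Y=\mathcal H^2-K^2.$$

The matrix $Y$ has finite range and is polynomial in $a$ and $a^*$. Its row $i$ vanishes when $a$ is a constant in $\mathcal M$ near $i$, so $\|Y\|^2\le C\sum_iG_i$. From $Y=|\mathcal H|X+XK$ we get $\|X\|\le\|Y\|/g$.

We also have $2\,\mathrm{Tr}X=\mathrm{Tr}K^{-1}Y-\mathrm{Tr}K^{-1}X^2$ and $\mathrm{Tr}K^{-1}Y=2\,\mathrm{Tr}K^{-1}(\Delta\Delta^\dagger-\Delta_0\Delta_0^\dagger)$. Column $l$ of $\Delta$ has, up to a phase, the Fourier transform

$$\sum_e\big\{i[a_e(l)+a_e(l-e)]\sin k_e-\sigma_e(l)\cos k_e\big\},\qquad \sigma_e(l)=a_e(l)-a_e(l-e).$$

Using Eqs. (2) and (3), the ground state $\Gamma_\Delta=(1-\mathrm{sgn}\,\mathcal H)/2$ therefore satisfies

$$\mathcal F(\Gamma_\Delta)-\mathcal F_0\le\frac14\sum_lq(\sigma(l))+\frac18\mathrm{Tr}K^{-1}X^2\le C\sum_iG_i.\tag{8}$$

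Here $G_i$ refers to the chosen field, and

$$q(\sigma)=\frac{|\sigma|^2}U-\Big\langle\frac{|\sigma_x\cos k_x+\sigma_y\cos k_y|^2}{E}\Big\rangle .$$

We now turn to vortices. A minimizer in (ii) exists by compactness. Its $\mathcal H$ commutes with inversion, so $\Gamma_\Delta$ belongs to the symmetric class too. By Eq. (2), $\Gamma$ must then minimize $\mathrm{Tr}\,\mathcal H\Gamma$, and it is self-consistent.

The symmetry imposes

$$a_e(-i-e)=-a_e(i),\tag{9}$$

which no uniform chiral state obeys. To build a field that does, put

$$\phi=\sin\frac{2\pi x}L+i\sin\frac{2\pi y}L,\qquad \Phi=\frac{\phi}{\sqrt{|\phi|^2+L^{-2}}},$$

and take $a(i)=\frac D2\big(\Phi(i+\hat x/2),\,i\Phi(i+\hat y/2)\big)$. This field has $G_i\le C/(1+r_i)^2$, where $r_i$ is the distance to the nearest inversion center. Eqs. (5) and (8) now show that the minimizer satisfies

$$\sum_iG_i\le C\ln L.\tag{10}$$

This bounds the number of core sites.

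To show that these sites cluster, we adapt the "clearing-out" idea of Ginzburg-Landau theory [13], using the standard localization by a quadratic partition of unity [14]. We claim that there are constants $A,\eta,R_0$ such that every core site $i_0$ satisfies

$$\sum_{R\le|i-i_0|<AR}G_i\ge\eta.\tag{11}$$

This is asserted for all $R\ge R_0$ for which the square of radius $AR$ about $i_0$ neither meets nor adjoins its inverted image.

Suppose that the sum is below $\eta\le\delta^2$. The annulus is then free of cores and has a single chirality. The phase $\theta=\arg a_x$ obeys $\sum|\nabla\theta|^2\le C\eta$ there. A nonzero winding would contribute at least $c/r$ on each contour of radius $r$, so for small $\eta$ the phase is single valued.

Cut off the deviation of $\theta$ from its mean. By the Poincaré inequality, this gives a function $\theta'$ on the whole lattice, equal to $\theta$ for $2R\le|i-i_0|\le AR/2$, with $\sum|\nabla\theta'|^2\le C_A\eta$. Let $\Gamma_1$ be the uniform state of the same chirality, gauge-rotated so that $\alpha_{ij}$ acquires the phase $(\theta_i'+\theta_j')/2$. Only the hopping energy changes, by cosines of phase differences, so $\mathcal F(\Gamma_1)-\mathcal F_0\le C_A\eta$. Also, $\sum_b|\alpha_b-\alpha_{1,b}|^2\le C\eta$ over the region where $\theta'=\theta$.

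Let $\varphi$ grow logarithmically from $0$ at radius $3R$ to $\pi/2$ at radius $AR/3$, and be constant elsewhere. Then $\sum|\nabla\varphi|^2\le C/\ln A$. With $\chi=\cos\varphi$ and $\zeta=\sin\varphi$, define

$$\Gamma'=\chi\Gamma_1\chi+\zeta\Gamma\zeta,\qquad\Gamma''=\chi\Gamma\chi+\zeta\Gamma_1\zeta.$$

Both are states. Put $\omega=\cos(\varphi_i-\varphi_j)$. Entry by entry,

$$\gamma'+\gamma''=\omega(\gamma+\gamma_1),$$

$$|\alpha'|^2+|\alpha''|^2=\omega^2(|\alpha|^2+|\alpha_1|^2)-2\chi_i\chi_j\zeta_i\zeta_j|\alpha-\alpha_1|^2.$$

Summing over sites and bonds gives

$$\mathcal F(\Gamma')+\mathcal F(\Gamma'')\le\mathcal F(\Gamma)+\mathcal F(\Gamma_1)+C/\ln A+C\eta.$$

Making the replacement $\Gamma\to\Gamma'$ at $i_0$ and its inverted copy at $-i_0$ yields a symmetric state, with twice the energy change. Minimality therefore gives $\mathcal F(\Gamma')\ge\mathcal F(\Gamma)$. Since $\Gamma''$ agrees with $\Gamma$ near $i_0$, Eq. (5) applied to $\Gamma''$ gives

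$$c\delta^2\le C/\ln A+C_A\eta.$$

This is false if we choose $A$ large and then $\eta$ small, which proves Eq. (11).

Take a core site at distance at least $\sqrt L$ from the inversion centers, and sum Eq. (11) over $R=R_0,AR_0,\dots$ The square of radius $\sqrt L/3$ around that site holds $\sum G_i\ge c\ln L$. By Eq. (10), only a bounded number of such sites can be mutually farther apart than $\sqrt L$. This proves the covering statement.

Each center $z$ is consequently surrounded by a core-free annulus $R_1\le|i-z|\le R_2$, with $R_2\le L/5$ and $R_2-R_1\ge cL$. By Eq. (9), the phases at opposite points of a contour in this annulus differ by $\pi+O(\delta)$ modulo $2\pi$. The phase varies by $O(\delta)$ per step, so both halves of the contour contribute the same odd multiple of $\pi$, up to $O(\delta)$. The winding $w$ is therefore odd.

To find the Majorana mode, keep $a$ on the square $|i-z|\le R_2-1$. Extend it to the infinite lattice by giving each outer site the value at the nearest site of the square. Call the resulting operator $\tilde{\mathcal H}$, and let $d(i)$ be the distance to the core sites inside the square. The rows of $\tilde{\mathcal H}^2-K^2$ with $d\ge4$ are $O(\delta)$. For small $\delta$ this implies

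$$\|\tilde{\mathcal H}\psi\|\ge\tfrac g2\|\psi\|\quad\text{if }\psi\text{ is supported where }d\ge4.\tag{12}$$

Thus $\tilde{\mathcal H}$ is Fredholm. Its nonzero eigenvalues come in opposite pairs, because it anticommutes with the conjugation $(u,v)\mapsto(v^*,u^*)$. The parity of $\dim\ker\tilde{\mathcal H}$ is therefore unchanged by compact perturbations and by norm-continuous Fredholm deformations that respect this symmetry.

Outside radius $R_1$, first deform $a$ to $\frac D2e^{i\theta}(1,\pm i)$. Then deform $\theta$ linearly to $w\vartheta$, where $\vartheta$ is the polar angle about a plaquette adjacent to $z$. The difference $\theta-w\vartheta$ is single valued and bounded, and Eq. (12) persists outside a finite set.

Next apply the gauge transformation $\mathrm{diag}(e^{iw\vartheta/2},e^{-iw\vartheta/2})$. Since $w$ is odd, the result is $\mathcal H_0$ with the sign of the bonds across a half-line reversed, plus a compact operator. This is $\mathcal H_0$ with half a flux quantum through one plaquette.

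We now use the theorem of Ref. [5]: for a gapped finite-range BdG operator with this particle-hole symmetry, the kernel dimension at half flux equals the Chern number modulo 2. Hence $\tilde{\mathcal H}$ has a normalized zero mode $\psi$, which we may choose of the form $(u,u^*)$.

Its decay follows from an Agmon estimate [14]. Apply Eq. (12) to $f\psi$, where $f=e^{\beta\min(d,N)}$ for $d\ge4$ and $f=0$ otherwise. This gives

$$\tfrac g2\|f\psi\|\le\|[\tilde{\mathcal H},f]\psi\|\le C\beta\|f\psi\|+C.$$

For small $\beta$, letting $N\to\infty$ yields $\|e^{\beta d}\psi\|\le C$. Truncating $\psi$ at radius $R_2-2$ and normalizing proves Eq. (6). The four wavefunctions have disjoint supports, as do their images under $\mathcal H$. Thus $\mathcal H$ has at least four eigenvalues in $[-e^{-cL},e^{-cL}]$, which completes (ii).

It remains to verify Eq. (4). The shift $k\to k+(\pi,\pi)$ reverses $\mu$, so we take $\mu<0$ and set $t=1$. For a real unit vector $n$, put

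$$f=(n_x\sin p_x+n_y\sin p_y)^2,\qquad E_\pm=E(p\pm Q/2),\qquad\sigma_e=n_e\sin(Q_e/2).$$

Comparing the harmonic and arithmetic means of $E_\pm$, and shifting $p$, gives the identity

$$\frac1U-n\cdot M(Q)n=q(\sigma)+J,\qquad J=\Big\langle\frac{f\,(E_+-E_-)^2}{2E_+E_-(E_++E_-)}\Big\rangle.\tag{13}$$

Consider first $U\to0$, so that $D\to0$. For this case, constants depend on $\mu$ only. With $\ell=\ln(1/D)$, we have $\langle1/E\rangle\le C\ell$ and $1/U\ge c\ell$. In particular, $q(\sigma)\ge-C|Q|^2\ell$.

For every $n$ and every direction $\hat Q$, the Fermi curve has a point where $f>0$ and $\hat Q\cdot\nabla\xi>0$. By compactness, both are at least $c$ on a neighborhood of fixed size. In that neighborhood, $E$ increases along $\hat Q$ at a rate at least $c$ wherever $\xi\ge D$. For a small fixed $r_0$ and $|Q|\le r_0/2$, this yields

$$J\ge c\int_D^{r_0}\frac{|Q|^2\,d\xi}{\xi(\xi+|Q|)^2}\ge c\ln\Big(1+\frac{|Q|^2}{D^2}\Big).$$

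By concavity of the logarithm, $J\ge c|Q|^2\ell/Q_1^2$ for $|Q|\le Q_1$ once $D$ is small. A small fixed $Q_1$ makes this dominate $q(\sigma)$.

For $|Q|\ge Q_1$, the Fermi curve meets its translate by $Q$ in a finite set. Otherwise, being analytic, connected and contractible, it would be invariant under a nontrivial translation, which is impossible. By compactness, the length of the part of the curve where $|\xi(k-Q)|\le C\epsilon$ tends to zero with $\epsilon$, uniformly in these $Q$. Call its supremum $\Lambda(\epsilon)$. Treating separately the momenta where both $|\xi(k)|$ and $|\xi(k-Q)|$ are below $\epsilon$, we find

$$M(Q)\le C/\epsilon+C\Lambda(\epsilon)\ell.$$

Hence $UM(Q)\to0$ uniformly for $|Q|\ge Q_1$, and Eq. (4) holds for small $U$.

At any fixed $U$ one has $J\ge c|Q|^2$. Indeed, $J>0$ for $Q\ne0$, because $E^2$ contains the harmonics $4\mu\cos k_e$ and so has no shorter period. Also, $J/|Q|^2\to\langle f(\hat Q\cdot\nabla E)^2/4E^3\rangle>0$ as $Q\to0$. It therefore suffices to have $q\ge0$. Diagonalizing $q$, this means

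$$I_\pm=\langle P_\pm/E\rangle\ge0,\qquad P_\pm=s-\lambda_\pm^2,\qquad\lambda_\pm=\cos k_x\pm\cos k_y.\tag{14}$$

We check Eq. (14) for $\mu=-2$ and $U\le2$, where $\xi=2(1-\lambda_+)$. Put $y=|\lambda_+|$. Since $s=2-(\lambda_+^2+\lambda_-^2)/2$ and $|\lambda_-|\le2-y$,

$$y(2-y)\le s\le(4-y^2)/2.$$

The densities of $1$ and of $s$ with respect to $\lambda_+$ are even functions, given by

$$\nu(y)=\frac{\mathsf K}{\pi^2}\le\frac1{\pi\sqrt{2y}},\qquad\rho(y)=\frac{4\mathsf E-y^2\mathsf K}{\pi^2}.$$

Here $\mathsf K,\mathsf E$ are the complete elliptic integrals of modulus $\sqrt{1-y^2/4}$. The densities satisfy $\rho'=-y\nu$ and $y\nu'=-r$, with $r=\rho/(4-y^2)\le\nu/2$; it follows that $r'\le0$.

The densities of $P_\pm$ are $\rho_+=\rho-y^2\nu$ and $\rho_-=3\rho-(4-y^2)\nu$. Both integrate to zero over $[0,2]$. Differentiation gives

$$\rho''=r-\nu,\qquad\rho_+''=4r-3\nu+yr',\qquad\rho_-''=r-2\nu-\rho/y^2,$$

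so all three densities are concave. Moreover, $\rho_+'=-y(3\nu-r)\le0$ and $\rho_-'=\rho/y-y\nu$. The tabulated values at $y=1$ give $\nu(1)=0.2185\ldots$ and $\rho(1)=0.2723\ldots$ With $\kappa=\rho(1)-\nu(1)>0.0538$, we have $\rho_+(1)=\rho_-'(1)=\kappa$ and $\rho_-(1)=3\kappa$.

On the half zone $\lambda_+>0$, put $\tau=|1-\lambda_+|$. There $E$ lies between

$$E_<=\sqrt{4\tau^2+D^2(1-\tau^2)}\quad\text{and}\quad E_>=\sqrt{4\tau^2+2D^2}.$$

On the other half, $E\ge\xi=2(1+y)$. We use the concavity of $\rho$ on the first half, and $\rho\le4/\pi^2$ with $\int_0^2\rho=1/2$ on the second. At $D=1/5$ this gives

$$\Big\langle\frac sE\Big\rangle\le2\rho(1)\frac{\mathrm{arsinh}\sqrt{99}}{\sqrt{3.96}}+\frac2{\pi^2}\ln\Big(1+\frac{\pi^2}8\Big)<0.820+0.163<1.$$

The gap equation requires $\langle s/E\rangle=2/U\ge1$, so $D<1/5$.

Consider the contribution of $\lambda_+>0$ to $I_\pm$, first with $E$ replaced by $E_>$. The function

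$$\rho_\pm(1+\tau)+\rho_\pm(1-\tau)-2\rho_\pm(1)(1-2\tau)$$

is concave on $[0,1)$, vanishes at $0$ and has zero mean. It is thus first nonnegative and then nonpositive, and its integral against the decreasing weight $1/E_>$ is nonnegative. With $\epsilon=D/\sqrt2$, the contribution is at least

$$\rho_\pm(1)\Big[\mathrm{arsinh}\frac1\epsilon-2\sqrt{1+\epsilon^2}+2\epsilon\Big]\ge0.91\,\rho_\pm(1).$$

Restoring $E$ can lower it only where $P_\pm<0$. By $s\ge y(2-y)$, this requires $y>1$ for $P_+$ and $y<1$ for $P_-$. In both cases $|P_\pm|\le2\tau(1+\tau)$. Since $1/E_<-1/E_>\le D^2(1+\tau^2)/2E_<^3$, the loss is at most

$$\int_0^1\frac{D^2\tau(1+\tau)(1+\tau^2)}{\pi\sqrt{2(1-\tau)}\;E_<^3}\,d\tau\le\frac{15}{8\pi}\,\frac D{4-D^2}+\frac{15D^2}{16\pi}<0.0422.$$

The two terms come from $\tau\le1/2$ and $\tau\ge1/2$, respectively.

On the half zone $\lambda_+<0$, replacing $1/E$ by $1/\xi$ costs at most $D^2/16\le0.0025$. This is because $P_\pm\le s$ and $0\le1/\xi-1/E\le D^2/8$. The remaining integral $\int_0^2\rho_\pm\,dy/[2(1+y)]$ is nonnegative for $\rho_+$, which is decreasing with zero mean. For $\rho_-$, the zero mean and the tangent bound $\rho_-\le\kappa(2+y)$ give

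$$\int_0^2\frac{\rho_-\,dy}{2(1+y)}=-\int_0^2\frac{y\,\rho_-\,dy}{2(1+y)}\ge-\frac\kappa2(4-\ln3)>-1.46\,\kappa.$$

Altogether,

$$I_+\ge0.91\kappa-0.045>0,\qquad I_-\ge1.27\kappa-0.045>0.$$

This completes (iii).

At half filling the bulk gap closes and the argument above does not apply, but one exact statement is immediate. For $\mu=0$, the operator $\mathcal H$ connects only opposite sublattices, whatever $\Delta$ is. On an open lattice with odd $L$, one sublattice has an extra site, so the counting argument of Sutherland and Lieb [15] gives at least two null vectors. The checkerboard level of Ref. [3] thus lies exactly at zero energy for every $U$.

These results have definite limits. Like Ref. [3], they omit the Hartree and Fock terms and all fluctuations beyond mean field, and phase separation can also occur at some fillings for $U<2t$ [10]. Results (i) and (ii) concern periodic lattices at $T=0$, and we have not estimated the size required. The vortex state minimizes the energy within its symmetry class, and its windings are shown to be odd, not necessarily $\pm1$. We have not verified Eq. (4) near $U=5t$, the value favored in Ref. [3], which lies in the fully phase-separated regime of Eq. (1).

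In conclusion, Majorana vortex modes survive self-consistency in the lattice p-wave superfluid, with a splitting that vanishes exponentially with the lattice size. This holds at arbitrarily weak attraction throughout both weak-pairing phases, and for all $0<U\le2t$ at $|\mu|=2t$. At other parameters, positivity of the two integrals in Eq. (14) is enough to reach the same conclusion.

---

[1] N. Read and D. Green, Phys. Rev. B **61**, 10267 (2000).

[2] C. Nayak, S. H. Simon, A. Stern, M. Freedman, and S. Das Sarma, Rev. Mod. Phys. **80**, 1083 (2008).

[3] P. Massignan, A. Sanpera, and M. Lewenstein, arXiv:0908.4568.

[4] V. Gurarie and L. Radzihovsky, Phys. Rev. B **75**, 212509 (2007); A. Kitaev, Ann. Phys. **321**, 2 (2006); for recent work with a prescribed profile, P. Liu and Y. Zhou, arXiv:2609.02260.

[5] G. De Nittis and H. Schulz-Baldes, *Spectral flows associated to flux tubes*, arXiv:1405.2054 (the theorem on class D operators).

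[6] M. Cheng, K. Sun, V. Galitski, and S. Das Sarma, arXiv:0908.2805.

[7] A. Deuchert, A. Geisinger, C. Hainzl, and M. Loss, arXiv:1612.03303.

[8] I. Chenn and I. M. Sigal, arXiv:1701.06080 and arXiv:2012.03116.

[9] R. L. Frank, C. Hainzl, and D. H. Ou Yang, arXiv:2605.26008.

[10] K.-H. Ma and N.-H. Tong, arXiv:2107.12256.

[11] V. Bach, E. H. Lieb, and J. P. Solovej, J. Stat. Phys. **76**, 3 (1994).

[12] R. L. Frank, C. Hainzl, R. Seiringer, and J. P. Solovej, J. Amer. Math. Soc. **25**, 667 (2012); C. Hainzl and R. Seiringer, arXiv:1511.01995.

[13] F. Bethuel, H. Brezis, and F. Hélein, *Ginzburg-Landau Vortices* (Birkhäuser, 1994).

[14] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987); S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982).

[15] B. Sutherland, Phys. Rev. B **34**, 5208 (1986); E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).
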